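# A direct proof of the blow-up rate estimate for higher order conformally invariant equations with a singular set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Yang proved that a positive solution of $(-\Delta)^m u=u^{(n+2m)/(n-2m)}$ outside a small singular set $\Lambda$ satisfies $u\le C\operatorname{dist}(\cdot,\Lambda)^{-(n-2m)/2}$, provided $(-\Delta)^ju\ge0$ for $0<j<m$. We give a short, self-contained proof. It needs no blow-up limit, no classification of entire solutions and no regularity theory for the nonlinear equation. Of the moving sphere kernel it uses only that it lies between zero and the Riesz kernel. The proof gives an explicit universal constant near $\Lambda$, and the sign conditions can be replaced by $\inf u>0$. The symmetry theorems of Du and Yang follow from the same lemma.

## 1. Introduction

We write $B_r(x)$ for an open ball in $\mathbb R^n$, $B_r=B_r(0)$, and $|E|$ for Lebesgue measure. The distance to the singular set under discussion is denoted by $d$. Throughout,
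$$0<a<n,\qquad p=\frac{2n}{a}-1>1,\qquad If(y)=\int_{\mathbb R^n}\frac{f(z)}{|y-z|^{a}}\,dz .$$
For the differential equation we take $a=n-2m$, so that $p=\frac{n+2m}{n-2m}$.

**Theorem 1.** *Let $1\le m<n/2$ be an integer. Let $\Lambda\subset B_{1/2}$ be a nonempty compact set with*
$$|\{d<\varepsilon\}|=O\big(\varepsilon^{(n+2m)/2}\big)\quad\text{as }\varepsilon\to0. \tag{1}$$
*Let $u\in C^{2m}(B_2\setminus\Lambda)$ be a positive solution of $(-\Delta)^mu=u^p$. Assume either that $-\Delta u\ge0$ in $B_2\setminus\Lambda$, or that $\inf_{B_1\setminus\Lambda}u>0$.*

*(i) There is a constant $C$ such that $u\le C\,d^{-(n-2m)/2}$ in $B_1\setminus\Lambda$. In some neighbourhood of $\Lambda$ one can take $C=C(n,m)$.*

*(ii) If $\Lambda$ is a smooth closed submanifold, then $u(z+\nu)=u(z+\nu')(1+O(\rho))$ as $\rho\to0$, uniformly over $z\in\Lambda$ and normal vectors $\nu,\nu'$ at $z$ of length $\rho$.*

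Part (i) contains the main theorem of Du and Yang [DY, Theorem 1.1], and part (ii) contains [DY, Theorem 1.2]. They assume that $\Lambda$ has upper Minkowski dimension less than $a/2$, or is a smooth closed manifold of dimension at most $a/2$. In both cases $\Lambda$ can be covered by $O(\varepsilon^{-a/2})$ balls of radius $\varepsilon$, which gives (1). They also assume $(-\Delta)^ju\ge0$ for $0<j<m$. This includes $-\Delta u\ge0$ when $m\ge2$, and that inequality is automatic when $m=1$.

As in [JX, DY], we deduce Theorem 1 from a statement about integral equations.

**Theorem 2.** *Let $\Omega\subset\mathbb R^n$ be bounded and open, and let $\Sigma\subset\mathbb R^n$ be closed with $|\Sigma|=0$. Let $u\in L^p(\Omega)\cap C(\Omega\setminus\Sigma)$ satisfy $\inf u>0$ and*
$$u=I(u^p1_\Omega)+h\quad\text{in }\Omega\setminus\Sigma,$$
*where $h$ is locally Lipschitz in $\Omega$. Let $x_0\in\Sigma\cap\Omega$, and define $L=L(n,a)$ by*
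$$L^{p-1}\int_{B_1}|z|^{-a}\,dz=2^{ap/2}.$$

*(i) We have $u\le L\,(12/d)^{a/2}$ near $x_0$, outside $\Sigma$.*

*(ii) If $\Sigma$ is a smooth submanifold near $x_0$, there is $\ell>0$ such that*
$$u(z+\nu)\le\Big(1+\frac{|\nu-\nu'|}{\ell}\Big)^{a/2}u(z+\nu') \tag{2}$$
*for all $z\in\Sigma\cap B_\ell(x_0)$ and all normal vectors at $z$ with $0<|\nu'|\le|\nu|<\ell$.*

If $h>0$, then $u\ge(\operatorname{diam}\Omega)^{-a}\int_\Omega u^p$. So Theorem 2 and a finite covering give [DY, Theorems 1.5 and 1.6]. The two remaining theorems of [DY], on global symmetry, are proved in Section 5.

### Previous results

For $m=1$ the upper bound is due to Caffarelli, Gidas and Spruck [CGS] when $\Lambda$ is a point, and to Chen and Lin [CL] when $\Lambda$ has zero capacity. Du and Yang [DY2] recently simplified and extended the second order theory, using blow-up sequences and the second order maximum principle.

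For general $m$, Jin and Xiong [JX] treated isolated singularities and Du and Yang [DY] treated the sets above. Jin and Yang [JY] extended the upper bound to variable $Q$-curvature. For an isolated nonremovable singularity, Huang, Li and Pu [HLP] showed, using the results of [JX], that $\liminf u>0$ implies the sign conditions near the singularity. Some such hypothesis is needed. For $m=2$, Wei, Yang and Yang [WYY, Corollary 1.2] constructed a positive solution with $\liminf_{x\to0}u=0$ that violates the upper bound.

The simplest proof for general $m$ that I know is the one in [JX, DY]. It passes to a blow-up limit using the regularity theory of [JLX], identifies the limit by the classification theorem of [CLO, Li], and contradicts this by moving spheres. Moving the spheres requires gradient bounds, two-sided estimates for the kernel, and estimates for integrals of the kernel over thin shells.

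### What is new

The main contribution is a proof that needs none of those limits, theorems or estimates. It rests on three points.

1. We continue $u$ outside a small ball by $\theta|z|^{-a}$ instead of by zero. The far region then has the right sign pointwise, so it produces no error term.
2. We compare the solution with its Kelvin transform inside the sphere, where the solution is bounded. A single supremum estimate both starts and continues the motion.
3. We apply the comparison to $u$ itself. It shows that a high value of $u$ persists on a ball too large for the integral equation to allow.

Apart from basic real analysis, the proof of Theorem 1(i) uses only the fundamental solution of $(-\Delta)^m$, Weyl's lemma and the mean value inequality. For $m\ge2$ and non-isolated singular sets, the weaker sign hypothesis and the explicit constant also appear to be new.

Several ideas are borrowed, though all are proved here. The method of moving spheres and the kernel identity come from [LZhu, Li]. Arguing with the measure of the set where the comparison fails goes back to [BN, CLO]. Li and Zhang [LZha] showed, for the second order Harnack inequality, that moving spheres can replace the classification theorem. The point selection in Step 3 is Schoen's standard device, and the inversion in Step 4 is the one used in [DY]. The averaging argument in Step 1 appears for isolated singularities in [HLP]. Lemma 4 and the reduction in Section 5 are standard test function arguments, as in [AGHW, DY].

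### Elementary facts

(F1) We have $\int_D|y-z|^{-a}dz\le C|D|^{1-a/n}$. Indeed, among sets of given measure the integral is largest for a ball centred at $y$.

(F2) The average of $|y-z|^{-a}$ over $y\in B_t$ is at most $C(t+|z|)^{-a}$. Use (F1) if $|z|<2t$, and $|y-z|\ge|z|/2$ otherwise.

(F3) Let $f\ge0$ and $\int(1+|z|)^{-a}f<\infty$. Then $If$ is finite and continuous on any open set where $f$ is locally bounded, and smooth on any open set where $f=0$.

## 2. The comparison lemma

Given a centre $x$ and a radius $\lambda$, write
$$y^\lambda=x+\frac{\lambda^2(y-x)}{|y-x|^2},\qquad v_\lambda(y)=\Big(\frac{\lambda}{|y-x|}\Big)^a v(y^\lambda).$$

**Lemma 3.** *Let $S\subset\mathbb R^n$ be a closed null set. Let $v$ be positive and continuous on $\mathbb R^n\setminus S$, with $I(v^p)$ finite there, and put $g=v-I(v^p)$. Let $\overline B_R(x)\cap S=\emptyset$, and put*
$$A_\lambda=\{y:\ 0<|y-x|<\lambda,\ y^\lambda\notin S\}.$$
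*Suppose that for every $\lambda\in(0,R]$:*

*(a) $v<v_\lambda$ at some point of $A_\lambda$;*

*(b) at each point of $A_\lambda$, either $v<v_\lambda$ or $g\le g_\lambda$.*

*Then $v\le v_\lambda$ in $A_\lambda$ for every $\lambda\in(0,R]$. That is, taking $\lambda^2=st$,*
$$s^{a/2}v(x+se)\le t^{a/2}v(x+te)\quad\text{if } |e|=1,\ \ 0<s<t,\ \ st\le R^2,\ \ x+te\notin S. \tag{3}$$

*Proof.* Take $x=0$. The set $A_\lambda$ is open and has full measure in $B_\lambda$. Put $P(y,z)=\lambda^{-1}|z|\,|y-z^\lambda|$. Expanding the square gives
$$P(y,z)^2=|y-z|^2+\lambda^{-2}(\lambda^2-|y|^2)(\lambda^2-|z|^2).$$
So $P$ is symmetric, and hence the Kelvin transform in $y$ interchanges $|y-z|^{-a}$ and $P(y,z)^{-a}$. Also, $K=|y-z|^{-a}-P^{-a}$ satisfies $0<K\le|y-z|^{-a}$ for $y,z\in B_\lambda$.

Substitute $z\mapsto z^\lambda$ in the part of $I(v^p)$ that comes from outside $B_\lambda$. Since $ap=2n-a$, we obtain
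$$I(v^p)(y)=\int_{B_\lambda}\Big(|y-z|^{-a}v(z)^p+P(y,z)^{-a}v_\lambda(z)^p\Big)dz .$$
Subtract from this identity its Kelvin transform, and use (b). At every $y\in A_\lambda$ with $v(y)\ge v_\lambda(y)$ we get
$$v(y)-v_\lambda(y)\le\int_{B_\lambda}K(y,z)\big(v^p-v_\lambda^p\big)(z)\,dz. \tag{4}$$

Let $D_\lambda=\{y\in A_\lambda: v(y)>v_\lambda(y)\}$ and $M=\max_{\overline B_R}v$. If $D_\lambda\neq\emptyset$, then $w=\sup_{D_\lambda}(v-v_\lambda)$ lies in $(0,M]$. By (4) and (F1),
$$w\le CpM^{p-1}|D_\lambda|^{1-a/n}\,w .$$
Thus there is $\delta>0$, independent of $\lambda\in(0,R]$, such that
$$|D_\lambda|<\delta\quad\Longrightarrow\quad D_\lambda=\emptyset. \tag{5}$$

Let $T=\{\lambda\in(0,R]:D_\lambda=\emptyset\}$. By (5), $T$ contains all small $\lambda$. It is closed in $(0,R]$, because a point of $D_\lambda$ belongs to $D_\mu$ for all $\mu$ near $\lambda$.

To see that $T$ is open, let $\lambda\in T$. By (a) and continuity, the right side of (4) is negative. Hence $v<v_\lambda$ everywhere in $A_\lambda$. So each point of $A_\lambda$, and each point outside $\overline B_\lambda$, lies outside $D_\mu$ once $\mu$ is close enough to $\lambda$. By dominated convergence, $|D_\mu|\to0$ as $\mu\to\lambda$. Now (5) shows that $T$ is open, and so $T=(0,R]$. ∎

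## 3. Proof of Theorem 2

Take $x_0=0$. Then $d(x)\le|x|$ for all $x$.

### Step 1. Extension of the solution

For small $\tau>0$ put $h_\tau=h+I(u^p1_{\Omega\setminus B_\tau})$. As $\tau\downarrow0$, the value $h_\tau(0)$ increases to $h(0)+J$, where $J=\int_\Omega|z|^{-a}u^p\,dz$. This limit is positive. That is clear if $J=\infty$. If $J<\infty$, then by (F2) and dominated convergence the averages of $u$ over $B_t$ tend to $h(0)+J$ as $t\to0$, so $h(0)+J\ge\inf u>0$.

Fix $\tau$ with $\overline B_\tau\subset\Omega$ and $h_\tau(0)>0$. For $\theta>0$ set
$$S=\Sigma\cup\partial B_\tau,\qquad v(z)=\begin{cases}u(z),&|z|<\tau,\\ \theta|z|^{-a},&|z|>\tau.\end{cases}$$
Then $v^p\in L^1(\mathbb R^n)$, because $ap>n$. In $B_\tau\setminus\Sigma$ we have
$$g:=v-I(v^p)=h_\tau-\theta^p\,I\big(|z|^{-ap}1_{\{|z|>\tau\}}\big).$$
The right side extends $g$ to a locally Lipschitz function on $B_\tau$. Fix $\theta$ so small that $g(0)>0$. Then fix $r<\tau/2$ so small that, on $B_{2r}$, $g$ is positive and $\log g$ has Lipschitz constant at most $a/(2r)$. Put $\eta=\min\{r^a\inf u,\ 2^{-a}\theta\}$.

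For $x\in B_{r/2}$ and $|e|=1$ we now have
$$t\mapsto t^{a/2}g(x+te)\ \text{ is nondecreasing on }(0,r], \tag{6}$$
$$|z-x|^a\,v(z)\ge\eta\quad\text{if } |z-x|\ge r,\ z\notin S. \tag{7}$$
For (6), differentiate the logarithm. For (7), note that $|z-x|\ge|z|/2$ when $|z|>\tau$.

### Step 2. A criterion for the comparison

*Claim: inequality (3) holds whenever*
$$x\in B_{r/2},\qquad 0<R<d(x),\qquad R^a\sup_{B_{R/2}(x)}u<\eta. \tag{8}$$

Here $R<|x|<r/2$, so $\overline B_R(x)$ misses $S$. Let $\lambda\le R$ and $y\in A_\lambda$. If $|y^\lambda-x|\le r$, then $g(y)\le g_\lambda(y)$ by (6). Otherwise $|y-x|<\lambda^2/r<R/2$, and (8) and (7) give
$$v(y)<\eta R^{-a}\le\lambda^{-a}|y^\lambda-x|^a\,v(y^\lambda)=v_\lambda(y).$$
The second case occurs for all $y\in A_\lambda$ near $x$. So (a) and (b) hold, and Lemma 3 proves the claim.

### Step 3. The upper bound

Put $r_1=\min\{r/4,\ (\eta/L)^{2/a}\}$. Suppose that some $\xi\in B_{r_1}\setminus\Sigma$ has $u(\xi)>L\,(12/d(\xi))^{a/2}$.

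Let $\omega(z)=\frac12d(\xi)-|z-\xi|$. The closed ball $\{\omega\ge0\}$ lies in $B_{r/2}\setminus\Sigma$. Let $y$ maximize $\omega^{a/2}u$ on this ball, and define $s>0$ by
$$s^{a/2}u(y)=L .$$
Since $\omega(y)^{a/2}u(y)\ge\omega(\xi)^{a/2}u(\xi)>6^{a/2}L$, we have $s<\omega(y)/6<r_1/12$. On $\overline B_{3s}(y)$ we therefore have $\omega\ge\omega(y)/2$, and so $u\le2^{a/2}u(y)$.

Let $e$ be any unit vector, and take $x=y-se$ and $R=2s$. Then $\overline B_R(x)\subset\overline B_{3s}(y)$, and
$$R^a\sup_{B_R(x)}u\le(2s)^a\,2^{a/2}u(y)=L(8s)^{a/2}<\eta .$$
So (8) holds. By (3),
$$u\big(y+(t-s)e\big)\ge(s/t)^{a/2}u(y)\ge 2^{-a/2}u(y)\qquad\text{for } s<t<2s.$$
As $e$ was arbitrary, $u\ge2^{-a/2}u(y)$ throughout $B_s(y)$. Now $g(y)>0$, and $s^{n-a}u(y)^{p-1}=L^{p-1}$ because $n-a=(p-1)a/2$. By the definition of $L$,
$$u(y)>\int_{B_s(y)}\frac{u(z)^p}{|y-z|^a}\,dz\ \ge\ 2^{-ap/2}u(y)^p\,s^{n-a}\int_{B_1}|z|^{-a}dz=u(y).$$
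This contradiction proves (i) in $B_{r_1}$.

### Step 4. Asymptotic symmetry

Put $r_2=r_1/24$. Let $x\in B_{r_2}$ and $0<R<d(x)$. On $B_{R/2}(x)$ we have $d>R/2$, so (i) gives
$$R^a\sup_{B_{R/2}(x)}u\le L(24R)^{a/2}<\eta.$$
By Step 2, inequality (3) holds for every $x\in B_{r_2}$ and every $R<d(x)$.

By the tubular neighbourhood theorem, there is $\ell\in(0,r_2/3)$ such that $d(z+\nu)=|\nu|$ whenever $z\in\Sigma\cap B_\ell$ and $\nu$ is normal at $z$ with $|\nu|\le2\ell$. Let $z$ and $\nu\ne\nu'$ be as in (ii). Put
$$e=\frac{\nu'-\nu}{|\nu'-\nu|},\qquad x=z+\nu-\ell e,\qquad s=\ell,\qquad t=\ell+|\nu'-\nu| .$$
Then $x\in B_{r_2}$, $x+se=z+\nu$ and $x+te=z+\nu'$. Moreover,
$$d(x)^2-st=|\nu-\ell e|^2-st=|\nu|^2+\ell\,\frac{|\nu|^2-|\nu'|^2}{|\nu'-\nu|}>0 .$$
So (3) applies with $R=\sqrt{st}$, and it is exactly (2). ∎

## 4. Proof of Theorem 1

Let $a=n-2m$, $p'=p/(p-1)$ and $q=(n+2m)/2$. Then $q=2mp'$.

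**Lemma 4.** *Let $U\subset\mathbb R^n$ be open. Let $\Lambda$ be a closed set with $|Q\cap\{d<\varepsilon\}|=O(\varepsilon^q)$ for each compact $Q\subset U$. Let $u\in C^{2m}(U\setminus\Lambda)$ be a nonnegative solution of $(-\Delta)^mu=u^p$. Then $u\in L^p_{\rm loc}(U)$, and the equation holds in $\mathcal D'(U)$. If $-\Delta u\ge0$ in $U\setminus\Lambda$, then this inequality also holds in $\mathcal D'(U)$.*

*Proof.* Let $\zeta\in C_c^\infty(U\setminus\Lambda)$ with $0\le\zeta\le1$, and put $W=\max_{1\le j\le2m}|D^j\zeta|^{1/j}$. By the Leibniz rule,
$$|\Delta^m(\zeta^n)|\le C\zeta^{n-2m}W^{2m}\le C\zeta^{n/p}W^{2m}.$$
Testing the equation with $\zeta^n$ and using Hölder's inequality gives $\int u^p\zeta^n\le C(\int u^p\zeta^n)^{1/p}(\int W^q)^{1/p'}$. Hence
$$\int u^p\zeta^n\le C\int W^q. \tag{9}$$

Mollify the indicator function of $\{d>2\varepsilon\}$ at scale $\varepsilon/2$. This gives a smooth $\chi_\varepsilon$ with values in $[0,1]$ and $|D^j\chi_\varepsilon|\le C\varepsilon^{-j}$, equal to $0$ on $\{d\le\varepsilon\}$ and to $1$ near $\{d\ge3\varepsilon\}$.

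Let $\varphi\in C_c^\infty(U)$ have support $Q$, and put $N_\varepsilon=Q\cap\{d<3\varepsilon\}$. Suppose first that $0\le\varphi\le1$, and take $\zeta=\varphi\chi_\varepsilon$. Then $W\le C1_Q+C\varepsilon^{-1}1_{N_\varepsilon}$, so the right side of (9) stays bounded as $\varepsilon\to0$. Since $|\Lambda\cap U|=0$, Fatou's lemma gives $u\in L^p_{\rm loc}(U)$.

For any $\varphi$ and $1\le j\le m$ we now have
$$\int u\,\big|\Delta^j\big((1-\chi_\varepsilon)\varphi\big)\big|\le C\varepsilon^{-2m}|N_\varepsilon|^{1/p'}\|u\|_{L^p(N_\varepsilon)}\le C\|u\|_{L^p(N_\varepsilon)}\to0 .$$
Therefore $\int u\,(-\Delta)^j\varphi=\lim_{\varepsilon\to0}\int\varphi\chi_\varepsilon(-\Delta)^ju$. The cases $j=m$ and $j=1$ give the remaining assertions. ∎

*Proof of Theorem 1.* Apply Lemma 4 with $U=B_2$. If $-\Delta u\ge0$, the mollifications of $u$ are superharmonic. Hence, for $x\in B_1\setminus\Lambda$, the value $u(x)$ is at least the average of $u$ over $B_{1/2}(x)$. That average is a positive continuous function of $x\in\overline B_1$. So $\inf_{B_1\setminus\Lambda}u>0$ under either hypothesis.

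Let $c|z|^{-a}$, with $c=c(n,m)>0$, be the fundamental solution of $(-\Delta)^m$. By Lemma 4, the function $u-cI(u^p1_{B_1})$ is annihilated by $\Delta^m$ in $\mathcal D'(B_1)$. By Weyl's lemma it agrees almost everywhere with a smooth function on $B_1$. By (F3), the agreement holds at every point outside $\Lambda$.

Thus $c^{1/(p-1)}u$ satisfies the hypotheses of Theorem 2 with $\Omega=B_1$ and $\Sigma=\Lambda$. Covering $\Lambda$ by finitely many of the neighbourhoods in that theorem gives (ii), and also
$$u\le c^{-1/(p-1)}L\,(12/d)^{a/2}\quad\text{near }\Lambda .$$
On the rest of $\overline B_1$ the function $d^{a/2}u$ is bounded, by continuity. This proves (i). ∎

## 5. Global symmetry

This section is not needed for Theorems 1 and 2. It shows that Lemma 3 also gives [DY, Theorems 1.3 and 1.7].

**Theorem 5.** *Let $\Sigma\subset\mathbb R^n$ be a linear subspace of dimension $k\le n-1$. Let $u\ge0$ be continuous on $\mathbb R^n\setminus\Sigma$, with $\limsup_{y\to x_0}u(y)=\infty$ for some $x_0\in\Sigma$. Assume one of the following:*

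*(α) $u=I(u^p)$ outside $\Sigma$;*

*(β) $a=n-2m$, $k\le a/2$, and $u$ is a $C^{2m}$ solution of $(-\Delta)^mu=u^p$ outside $\Sigma$.*

*Then for each $z\in\Sigma$, the function $\nu\mapsto u(z+\nu)$ on $\Sigma^\perp\setminus\{0\}$ is radial and nonincreasing in $|\nu|$.*

*Proof.* Assume (α). Then $u>0$. Apply Lemma 3 with $v=u$, $S=\Sigma$, any $x\notin\Sigma$ and any $R<d(x)$. Condition (b) holds because $g=0$. Condition (a) holds because $u$ is bounded in $B_\lambda(x)$, while $u_\lambda$ is unbounded near $x_0^\lambda\in B_\lambda(x)$. The computation ending Step 4 now gives (2) for every $\ell>0$ and all $0<|\nu'|\le|\nu|$. Letting $\ell\to\infty$ gives $u(z+\nu)\le u(z+\nu')$, as required.

Assume (β). Since $n-k\ge q$, Lemma 4 applies with $U=\mathbb R^n$. The proof of (9) is then valid for all $\zeta\in C_c^\infty(\mathbb R^n)$ with $0\le\zeta\le1$. A cutoff at scale $t$ gives
$$\int_{B_t}u^p\le Ct^{n-q}=Ct^{a/2}.$$
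Summing over dyadic shells gives $\int(1+|z|)^{-a}u^p<\infty$. As $t\to\infty$, the average of $u$ over $B_t$ tends to $0$ by Hölder's inequality. So does the average of $I(u^p)$, by (F2) and dominated convergence.

The function $H=u-cI(u^p)$ satisfies $\Delta^mH=0$ in $\mathbb R^n$. The standard interior estimate $\sup_{B_{t/2}}|H|\le Ct^{-n}\int_{B_t}|H|$ therefore forces $H=0$. By (F3), $c^{1/(p-1)}u$ satisfies (α). ∎
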